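# Decoding skew BCH convolutional codes beyond half the minimum distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Torrecillas, Lobillo and Navarro showed that a skew BCH convolutional code of designed distance δ can be decoded from ⌊(δ−1)/2⌋ errors. We go beyond this radius with deterministic polynomial-time algorithms. For each fixed ℓ, almost every such code of length n and dimension o(n^{1/ℓ}) can be list decoded from a fraction 1−2^{−ℓ}−o(1) of adversarial errors. The same holds for random Gabidulin block codes in the Hamming metric. Every skew BCH convolutional code, of any rate, can be decoded from δ−2 errors with random polynomial values of large degree, with the optimal failure exponent. We also give a bounded-delay decoder which needs the original bound on the number of errors only within each time window.

## 1. Introduction

### The codes

Let $F=\mathbb F_q$ and $L=F(t)$. Let $\sigma$ be an $F$-automorphism of $L$ of order $n$, with fixed field $K$. Call $\alpha\in L$ *normal* if its $n$ conjugates form a $K$-basis of $L$. For $2\le\delta\le n$ put
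$$r=\delta-1,\qquad k=n-r,\qquad \tau=\lfloor r/2\rfloor .$$
The skew BCH convolutional code of [1] attached to a normal $\alpha$ is
$$C(\alpha,\delta)=\Big\{c\in L^n:\ \sum_{j=0}^{n-1}c_j\,\sigma^{i+j}(\alpha)=0\quad(0\le i<r)\Big\}.$$
These are the syndrome equations of [1, §3]. The code has dimension $k$ and minimum distance $\delta$. As in [1], the weight $\operatorname{wt}(e)$ is the number of nonzero coordinates of $e\in L^n$, that is, the number of corrupted output streams.

### Previous results

The main result of [1] is a decoder for $\tau$ errors. The later decoders of [2, 3] have the same radius. The codes are generalized Gabidulin codes, so errors whose entries span a $K$-space of dimension at most $\tau$ can also be corrected [4]. For special $\alpha$ the code is a generalized Reed–Solomon code, and the Guruswami–Sudan algorithm [5] applies. For general $\alpha$, to our knowledge, no polynomial-time decoder improves the Hamming radius by a constant factor when both $k$ and $\delta$ are $n^{\Omega(1)}$.

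Reed–Solomon codes over prime fields can now be list decoded up to capacity [6]. For Gabidulin codes, no analogue of the Guruswami–Sudan algorithm is known [7], and in the rank metric the lists can be exponentially large just beyond half the distance [8]. The known efficient list decoders fold the code or pass to subcodes [9, 10, 11]. Random Gabidulin codes satisfy strong list-size bounds [12], but such bounds do not supply a decoder.

For an *interleaved* code, several received words share one error support. Then up to $\delta-2$ errors can be corrected when the error matrix has full rank [13]. More generally, an error matrix with $w$ nonzero columns and rank $\rho$ is correctable if $2w\le\delta-2+\rho$. This bound is due to Haslach and Vinck, and Roth and Vontobel [14] attain it efficiently for Reed–Solomon codes. For interleaved Gabidulin codes see [15, 16]. Our results concern a single received word of the original code.

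### New results

"Polynomial time" means polynomial in $n$, $\log q$ and the degrees of the input rational functions, including those describing the code. Over a finite field it means polynomial in the input length.

Fix a nonconstant $z\in K$ of degree at most $n$, for example a nonconstant coefficient of $\prod_i(X-\sigma^i t)$. By a *random* $\alpha$ we mean
$$\alpha=\sum_{i=0}^{n-1}P_i(z)\,t^i,\tag{1}$$
where the $P_i$ are independent uniform polynomials over $F$ of degree less than $4n$. Such an $\alpha$ has degree $O(n^2)$.

**Theorem A (adversarial errors).** *Let $2\le\ell\le\log_2n$ and $1\le k\le n^{1/\ell}$, and put*
$$d=\Big\lceil\frac{\lfloor n^{1/\ell}\rfloor+k}{2}\Big\rceil,\qquad R=n-d^\ell-\ell d .$$
*There is a deterministic polynomial-time algorithm with the following properties.*

1. *With probability at least $1-q^{-n}$, a random $\alpha$ is normal and, for every $y\in L^n$, the algorithm lists all words of $C(\alpha,n-k+1)$ within Hamming distance $R$ of $y$.*
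2. *Suppose $5\le\ell d\le n/2$ and $m\ge n$. The same list-decoding guarantee holds, with probability at least $1-4q^{-m}$, for the $[n,k]$ Gabidulin code over $\mathbb F_{q^m}$ with uniformly random $\mathbb F_q$-independent evaluation points.*

For fixed $\ell$ and $k=o(n^{1/\ell})$ we get $R=(1-2^{-\ell}-o(1))n$, whereas $\tau<n/2$. So any error fraction below 1 can be handled with dimension polynomial in $n$. Taking $\ell=2$ improves on $\tau$ by a constant factor whenever $k\le(\sqrt2-1-\varepsilon)\sqrt n$ and $n$ is large.

The next two theorems hold for every normal $\alpha$ and every $\delta$. Fix an $r\times n$ parity-check matrix $H$ of $C=C(\alpha,\delta)$ with entries in $F[t]$ of degree at most $\mu$. For $e\in L^n$ define
$$\rho(e)=n-\dim_L\operatorname{span}_L\{p\in F[t]^n:\ \deg p\le r\mu,\ p\cdot e=0\}.$$
Here the degree of a vector is the largest degree of an entry. If $e\ne0$, then $1\le\rho(e)\le\operatorname{wt}(e)$.

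**Theorem B (all codes, all rates).**

1. *A deterministic polynomial-time algorithm recovers $c\in C$ from $c+e$ whenever*
$$2\operatorname{wt}(e)\le\delta-2+\rho(e).\tag{2}$$
2. *Suppose the errors occupy $w\le\delta-2$ positions, unknown to the decoder, and their values are independent uniform polynomials of degree less than $N$. Then the failure probability is at most*
$$q^{-(r-w)(N-w(r\mu+1))}.$$
3. *Let $\tau<w\le r$ and $N>r\mu$. In the same error model, every decoder fails with probability at least $\frac14q^{-(r-w)N-r\mu}$ for some codeword and some set of $w$ positions.*

Since $\rho(e)\ge1$ for $e\neq 0$, part 1 contains the decoding theorem of [1]. Parts 2 and 3 show that the failure exponent $(r-w)N$ is optimal. They also show that $\delta-2$ is the largest radius at which the failure probability can tend to zero as $N\to\infty$.

**Theorem C (bounded delay).** *Put $T=\tau(\tau+2)\mu+1$. Let $y=c+e$ with $c,e\in F[[t]]^n$ and $Hc=0$. Suppose that in every interval of $T$ consecutive degrees, at most $\tau$ coordinates of $e$ have a nonzero coefficient. Then the coefficients of $c$ can be recovered successively, the $i$-th from $y\bmod t^{i+T}$. Each step takes deterministic polynomial time, independent of $i$.*

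Here all $n$ streams may be corrupted in the course of the transmission.

Theorem A requires low rate and excludes an exceptional set of $\alpha$. We do not know whether either restriction can be removed. None of the theorems claims decoding up to half the free distance.

### Methods

Theorem A follows Sudan's scheme of interpolation followed by root finding. We interpolate a *multilinear* form in $\ell$ blocks of conjugates. For $\ell=1$ this is Loidreau's Welch–Berlekamp decoder [17]. Tensor powers were used to amplify a dimension gap by Bhaskara, Chen, Perreault and Vijayaraghavan [18], for subspace recovery from randomly perturbed points. Our errors are adversarial. We handle them by showing that, for each nearby codeword, some contraction of the form is an exact key equation.

For Theorems B and C we use the low-degree relations among the entries of one syndrome to produce a whole space of syndromes with a common error support. Interleaved decoding in the style of [14, 15] then applies.

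## 2. Preliminaries

The ring $L[x;\sigma]$, with $xa=\sigma(a)x$, is a domain. An element $f=\sum f_ix^i$ acts $K$-linearly on $L$ by $f(a)=\sum f_i\sigma^i(a)$. We let $\sigma$ act coordinatewise on vectors. We write $L^S$ for the vectors supported on $S$, and $H_S$ for the columns of $H$ indexed by $S$.

We use two standard facts.

* **Moore determinant** [1, Lemma 1]. If $a_0,\dots,a_{w-1}$ are $K$-independent, then $\det(\sigma^i a_j)_{0\le i,j<w}\ne0$. Consequently any $r$ columns of $H$ are independent, and the kernel of a nonzero $f$ has $K$-dimension at most $\deg f$.
* **Galois descent.** A $\sigma$-stable $L$-subspace of $L^n$ has a basis in $K^n$.

We also need $C$ as an evaluation code. The trace-dual basis of $(\sigma^i\alpha)_i$ has the form $(\sigma^i\alpha^*)_i$. Duality says that the symmetric $n\times n$ matrices $(\sigma^{i+j}\alpha)$ and $(\sigma^{i+j}\alpha^*)$ are inverse to each other. So the last $k$ rows of the second matrix form a basis of $C$, and
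$$C=\{(f(a_0),\dots,f(a_{n-1})):\deg f<k\},\qquad a_j=\sigma^{r+j}(\alpha^*).\tag{3}$$
A Gabidulin block code has the same description, with $L=\mathbb F_{q^m}$, $\sigma(a)=a^q$ and any $\mathbb F_q$-independent $a_j$.

Each algorithm below consists of a bounded number of rounds. A round applies powers of $\sigma$, forms sums of products, or solves polynomially many linear systems of polynomial size. Since $\sigma$ preserves degrees, Cramer's rule bounds all degrees polynomially. Fraction-free elimination therefore gives polynomial running time.

## 3. A multilinear list decoder

This section applies to both kinds of evaluation code. Keep $\ell$ and $d$ as in Theorem A, and put $d'=d-k+1\ge1$. The space $U=L^d\times L^{d'}$ has dimension $D=2d-k+1$. Since $n^{1/\ell}<D\le n^{1/\ell}+2\le 2n^{1/\ell}$, we have
$$n<D^\ell\le n^2.\tag{4}$$

For $a\in L$ and $0\le b<\ell$ define
$$X_b(a)=(\sigma^{bd+i}a)_{0\le i<d},\qquad \Phi(a)=X_0(a)\otimes\cdots\otimes X_{\ell-1}(a).$$
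Call a set $J$ of positions *spanning* if the vectors $\Phi(a_j)$, $j\in J$, span $(L^d)^{\otimes\ell}$. This property does not depend on the received word.

Given $y\in L^n$, put
$$p_{b,j}=\big(X_b(a_j),\ (\sigma^{bd+i}y_j)_{0\le i<d'}\big)\in U .$$

**Algorithm.**

1. Find a nonzero $L$-multilinear form $Q:U^\ell\to L$ such that $Q(p_{0,j},\dots,p_{\ell-1,j})=0$ for all $j$. It exists by (4). Number its arguments $0,\dots,\ell-1$.
2. For each $0\le b<\ell$ and each $j$, form the contraction
$$Q_{b,j}=Q(p_{0,j},\dots,p_{b-1,j},\,\cdot\,,\dots,\,\cdot\,).$$
If $Q_{b,j}\ne0$, insert standard basis vectors into the arguments after $b$, in any one way that leaves a nonzero linear form in argument $b$. Write this linear form as
$$(X,Y)\longmapsto\sum_{i<d'}\sigma^{bd}(u_i)Y_i-\sum_{i<d}\sigma^{bd}(v_i)X_i .\tag{5}$$
3. For each form (5), put $u=\sum u_ix^i$ and $v=\sum v_ix^i$. If $u\ne0$ and $v=uf$ for some $f$ of degree less than $k$, output $f$.

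In step 3, $f$ is unique because $L[x;\sigma]$ is a domain. It is found from the equations
$$\sigma^{-h}(v_h)=\sum_{i+l=h}\sigma^{-h}(u_i)\,\sigma^{-l}(f_l),$$
which are linear in the unknowns $\sigma^{-l}(f_l)$. There are at most $\ell n$ outputs.

**Proposition 1.** *If $\deg f<k$ and $J=\{j:f(a_j)=y_j\}$ is spanning, then the algorithm outputs $f$.*

*Proof.* Define linear maps $\varphi_b:L^d\to U$ by $\varphi_b(X)=(X,Y)$, where
$$Y_i=\sum_{l<k}\sigma^{bd+i}(f_l)\,X_{i+l}\qquad(0\le i<d').$$
The indices are in range because $d'+k-2=d-1$. Let $\Lambda_b$ be the image of $\varphi_b$. Applying $\sigma^{bd+i}$ to $y_j=f(a_j)$ gives
$$p_{b,j}=\varphi_b(X_b(a_j))\qquad(j\in J).$$
Hence the linear functional $Q\circ(\varphi_0\otimes\cdots\otimes\varphi_{\ell-1})$ kills every $\Phi(a_j)$ with $j\in J$. As $J$ is spanning, $Q$ vanishes on $\Lambda_0\times\cdots\times\Lambda_{\ell-1}$.

Let $b\ge0$ be least such that $Q$ vanishes on
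$$\Lambda_0\times\cdots\times\Lambda_b\times U^{\ell-b-1}.\tag{6}$$
We claim that $Q_{b,j}\neq0$ for some $j\in J$. If $b=0$, this holds because $Q\ne0$. Suppose $b>0$. The tensors $X_0(a_j)\otimes\cdots\otimes X_{b-1}(a_j)$, $j\in J$, span $(L^d)^{\otimes b}$, since otherwise $J$ would not be spanning. So if all these $Q_{b,j}$ were zero, $Q$ would vanish on $\Lambda_0\times\cdots\times\Lambda_{b-1}\times U^{\ell-b}$. This contradicts the minimality of $b$.

Fix such a $j$. We have $p_{i,j}\in\Lambda_i$ for $i<b$, and $Q$ vanishes on (6). Therefore the form (5) obtained from $(b,j)$ vanishes on $\Lambda_b$, whichever basis vectors were inserted. Substitute $\varphi_b(X)$ into (5), take the coefficient of $X_h$, and apply $\sigma^{-bd}$. The result is
$$v_h=\sum_{i+l=h}u_i\,\sigma^i(f_l)\qquad(0\le h<d).$$
Since $\deg(uf)<d$, this says $v=uf$. If $u$ were zero, $v$ would be zero too, and (5) would be the zero form. So $u\neq0$, and step 3 outputs $f$. ∎

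## 4. Proof of Theorem A

We may assume $R\ge0$. By Proposition 1, it suffices to show that, with the stated probability, every set of $d^\ell+\ell d$ positions is spanning. We then run the algorithm and discard the outputs at distance greater than $R$ from $y$.

**Lemma 2.** *Let $A_0,\dots,A_{n-1}$ be indeterminates and let $J\subseteq\{0,\dots,n-\ell d\}$ have size $d^\ell$. Over any field,*
$$\Delta_J(A)=\det\Big(\prod_{b=0}^{\ell-1}A_{j+bd+i_b}\Big)_{j\in J,\ \mathbf i\in\{0,\dots,d-1\}^\ell}$$
*is a nonzero homogeneous polynomial of degree $\ell d^\ell$.*

*Proof.* All subscripts lie between $0$ and $n-1$. Substitute $A_h=\xi^{2^h}$, with $\xi$ an indeterminate. The $(j,\mathbf i)$ entry becomes $\xi^{2^jm_{\mathbf i}}$, where $m_{\mathbf i}=\sum_b2^{bd+i_b}$. The numbers $2^j$ are distinct, and so are the numbers $m_{\mathbf i}$. By the strict rearrangement inequality, exactly one term in the expansion of the determinant has maximal degree in $\xi$. Its coefficient is $\pm1$. ∎

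**Proof of part 1.** Take indeterminates $Z_i$, $i\in\mathbb Z/n$, and let $M(Z)=(Z_{i+j})_{i,j}$. Its determinant is a nonzero polynomial, since $Z=(1,0,\dots,0)$ gives a permutation matrix. Matrices of this shape are characterized by $\Pi M\Pi=M$, where $\Pi$ is the cyclic shift matrix, and this equation is preserved by inversion. Thus
$$M(Z)^{-1}=M(Z^*),\qquad Z_i^*=G_i(Z)/\det M(Z),$$
with $G_i$ homogeneous of degree $n-1$. The map $Z\mapsto Z^*$ is a birational involution, so the $Z_i^*$ are algebraically independent. By Lemma 2 and homogeneity, the polynomial
$$\Psi(Z)=\det M(Z)\prod_J\Delta_J\big(G_r(Z),G_{r+1}(Z),\dots,G_{r+n-1}(Z)\big)$$
is nonzero, where $J$ runs over the sets of Lemma 2. Its degree is at most
$$n+2^n\ell d^\ell(n-1)\le2^nn^3\le2^{3n}.$$

Suppose $\Psi(\alpha,\sigma\alpha,\dots,\sigma^{n-1}\alpha)\ne0$. The first factor shows that $\alpha$ is normal. Each $Z_i^*$ then specializes to $\sigma^i\alpha^*$. By (3), $\Delta_J(a_0,\dots,a_{n-1})\ne0$ for every $J$ in the product, so each such $J$ is spanning. Only $\ell d-1$ positions lie outside $\{0,\dots,n-\ell d\}$. Hence every set of $d^\ell+\ell d$ positions contains such a $J$ and is spanning.

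For $\alpha$ as in (1), we have $\sigma^j\alpha=\sum_iP_i(z)\,\sigma^j(t^i)$. The elements $1,t,\dots,t^{n-1}$ form a $K$-basis of $L$, so this is an invertible $L$-linear change of variables. Thus $\Psi(\alpha,\dots,\sigma^{n-1}\alpha)$ is a nonzero polynomial over $L$, of degree at most $2^{3n}$, in the quantities $P_i(z)$. These are independent and uniform in a set of size $q^{4n}$. By the Schwartz–Zippel lemma, the polynomial vanishes with probability at most $2^{3n}q^{-4n}\le q^{-n}$. ∎

**Proof of part 2.** First choose the $a_j$ independently and uniformly in $\mathbb F_{q^m}$. The coordinates of $\Phi(a)$ are the powers of $a$ with exponents $\sum_bq^{bd+i_b}$. These exponents are distinct and smaller than $q^{\ell d}$. So $\Phi(a_j)$ lies in any given proper subspace with probability at most $q^{\ell d-m}\le q^{-m/2}$.

Suppose a set $J$ of size $d^\ell+\ell d$ is not spanning. Then at least $\ell d+1\ge6$ of its vectors lie in the span of their predecessors in $J$, and that span is proper. For a given $J$ and six given positions, this has probability at most $q^{-3m}$. A union bound gives total probability at most $4^nq^{-3m}\le q^{-m}$.

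Finally, the $a_j$ are $\mathbb F_q$-independent with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. Conditioning on this event gives the bound $4q^{-m}$. ∎

## 5. Proof of Theorem B

We return to $L=F(t)$, with any normal $\alpha$. The first lemma is a Gabidulin version of the interleaved decoder of [14]; compare [15, 16].

**Lemma 3.** *Let $|S|=w$, and let $E\subseteq L^S$ be a nonzero subspace with $2w\le r-1+\dim E$. Given only a basis of $W=HE$, one can compute $E$ in polynomial time.*

*Proof.* Since $\dim E\le w$, we have $w\le r-1$. Put $h_j=\sigma^j\alpha$. After a known change of basis in $L^r$, we may assume in this proof that $H=(\sigma^ih_j)$. Let
$$E_u=\sum_{i<u}\sigma^{-i}E,\qquad \bar E=E_n\subseteq L^S,\qquad w'=\dim\bar E\le w .$$
If $E_u=E_{u+1}$, then $E_u$ is $\sigma$-stable and equals $\bar E$. Therefore $\dim E_u\ge\min(w',\dim E+u-1)$. By the hypothesis,
$$E_{r-\nu}=\bar E\qquad(0\le\nu\le w).\tag{7}$$

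For $\nu=0,1,\dots$ consider the following linear system in the coefficients of $\Gamma=\sum_{l\le\nu}\Gamma_lx^l$:
$$\sum_{l\le\nu}\sigma^{-i}(s_{i+l})\,\Gamma_l=0\qquad(0\le i<r-\nu,\ \ s\text{ in the basis of }W).\tag{8}$$
If $s=H\eta$ with $\eta\in E$, the left side equals $\sum_j\sigma^{-i}(\eta_j)\,\Gamma(h_j)$. For $\nu\le w$, (7) shows that (8) holds exactly when $\gamma=(\Gamma(h_j))_j$ is orthogonal to $\bar E$. By Galois descent, this means that $\Gamma$ vanishes on
$$V=\Big\{\sum_j\eta_jh_j:\ \eta\in\bar E\cap K^n\Big\},$$
a $K$-space of dimension $w'$. By the Moore determinant, there is no nonzero solution for $\nu<w'$. For $\nu=w'$ there is one, since there are $w'$ conditions on $w'+1$ unknowns, and its kernel is exactly $V$.

Take this first nonzero solution and compute
$$\Theta=\{\eta\in L^n:\ \eta\cdot\sigma^i(\gamma)=0\text{ for }0\le i<n\}.$$
This space is $\sigma$-stable. A vector $\eta\in K^n$ belongs to it if and only if $\Gamma(\sum_j\eta_jh_j)=0$, that is, if and only if $\eta\in\bar E$. By descent, $\Theta=\bar E$. Since $H$ is injective on $L^S$, we recover $E=\{\eta\in\Theta:H\eta\in W\}$. ∎

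**Lemma 4.** *If $|S|=w\le r$, then $\{p\in L^r:pH_S=0\}$ is spanned by polynomial vectors of degree at most $w\mu$.*

*Proof.* The matrix $H_S$ has rank $w$. Cramer's rule gives a basis of its left kernel whose nonzero entries are, up to sign, $w\times w$ minors of $H_S$. ∎

**Proof of part 1.** Let $S$ be the support of $e$ and $w=|S|$. Condition (2) and $\rho(e)\le w$ give $w\le r-1$. Compute $s=H(c+e)=He$. If $s=0$, then $e=0$. Otherwise compute
$$P=\{p\in F[t]^r:\ \deg p\le(r-1)\mu,\ p\cdot s=0\}$$
by linear algebra over $F$, and then its orthogonal complement $W=P^\perp\subseteq L^r$. Clearly $s\in W$.

By Lemma 4, $P$ contains a spanning set of the left kernel of $H_S$. So $W\subseteq HL^S$, and $W=HE$ for
$$E=\{\eta\in L^S:\ (pH)\cdot\eta=0\text{ for all }p\in P\}.$$
The space $E$ contains $e$. It is the orthogonal complement in $L^n$ of the vectors $pH$, $p\in P$, together with the unit vectors outside $S$. All of these are polynomial vectors of degree at most $r\mu$ orthogonal to $e$. Hence $\dim E\ge\rho(e)$.

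By (2), Lemma 3 applies and computes $E$. The error is the unique $\eta\in E$ with $H\eta=s$. ∎

**Proof of part 2.** Let $S$ be the set of $w$ positions and put $g=r-w$. If (2) fails, then $\rho(e)\le2w-r=w-g$. Restricting a relation $p\cdot e=0$ to $S$ gives another relation. So there are $g$ vectors in $F[t]^S$ of degree at most $r\mu$ which are $L$-independent and orthogonal to $e$.

There are at most $q^{gw(r\mu+1)}$ possible $g$-tuples. For a fixed independent tuple, the equations determine some $g$ coordinates of $e$ from the others, so they hold with probability at most $q^{-gN}$. The union bound gives the claim. ∎

**Proof of part 3.** Since $2w\ge r+1$ and $w\le r<n$, there are sets $S,S'$ of size $w$ with $|S\cup S'|=r+1$. Both $S\setminus S'$ and $S'\setminus S$ are nonempty, and $|S\cap S'|=2w-r-1$. Cramer's rule gives a polynomial codeword $c$ of degree at most $r\mu$ with support exactly $S\cup S'$.

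Let $\mathcal G$ be the space of polynomials of degree less than $N-r\mu$. Transmit $\beta c$ with $\beta$ uniform in $\mathcal G$. Choose $S$ or $S'$ with equal probability, and add a random error on the chosen set. All outcomes of this experiment are equally likely.

Suppose an error $e$ on $S$ agrees on $S\setminus S'$ with $\gamma c$, for some $0\ne\gamma\in\mathcal G$. Pair the outcomes
$$(\beta,S,e)\quad\text{and}\quad(\beta+\gamma,S',e-\gamma c).$$
Either outcome determines $\gamma$, so the pairs are disjoint. The two outcomes in a pair have the same received word and different transmitted codewords. Any decoder therefore fails with conditional probability at least $1/2$ on each pair. The fraction of outcomes that are paired is
$$(q^{N-r\mu}-1)\,q^{N(2w-r-1)}\,q^{-Nw}\ \ge\ \tfrac12q^{-(r-w)N-r\mu}.$$
So the average failure probability is at least $\frac14q^{-(r-w)N-r\mu}$. Some choice of codeword and position set attains at least the average. ∎

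## 6. Proof of Theorem C

Suppose the first $i$ coefficients of $e$ are known. Subtract them from $y$, apply $H$, and divide by $t^i$. Modulo $t^T$, the result depends only on the coefficients of the corrected word in degrees $i-\mu,\dots,i+T-1$. It therefore suffices to recover $e\bmod t$ from $s=He\bmod t^T$.

Replace $e$ by its truncation modulo $t^T$. Its support $S$ has size at most $\tau$. Compute
$$P=\{p\in F[t]^r:\ \deg p\le\tau\mu,\ p\cdot s\equiv0\pmod{t^T}\},\qquad W=P^\perp\subseteq L^r .$$
By Lemma 4, $W=HE$, where $E\subseteq L^S$ is the orthogonal complement of the vectors $pH_S$, $p\in P$. If $W=0$, then $E=0$. Otherwise $2|S|\le r\le r-1+\dim E$, and Lemma 3 computes $E$. In both cases we know the set $S'\subseteq S$ of coordinates on which $E$ is not identically zero.

The error need not lie in $E$, but its coordinates outside $S'$ vanish to high order. To see this, let $j\in S\setminus S'$. The $j$-th unit vector is orthogonal to $E$. It is therefore an $L$-combination of at most $\tau$ independent vectors $pH_S$, each of degree at most $(\tau+1)\mu$. By Cramer's rule, the coefficients have a common denominator $\Delta\ne0$ of degree at most $\tau(\tau+1)\mu$. Pairing with $e$ gives $\Delta e_j\equiv0\pmod{t^T}$. Hence
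$$e_j\equiv0\pmod{t^{\tau\mu+1}}\qquad(j\notin S').\tag{9}$$

By (9), the $F$-linear system
$$H_{S'}\,\eta\equiv s\pmod{t^{\tau\mu+1}}$$
has the solution $e_{S'}$. Compute any solution $\eta$. The matrix $H_{S'}$ has a nonzero maximal minor of degree at most $\tau\mu$. Multiplying by the corresponding adjugate shows that $\eta\equiv e_{S'}\pmod t$. Together with (9), this determines $e\bmod t$. ∎
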